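\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\const}{const}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Surfaces containing two helices or two exponential curves through each point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve is called exponential if its coordinates are ratios of quasipolynomials. This class contains all orbits of one-parameter subgroups of linear algebraic groups, hence the homogeneous curves of all classical geometries. We find all surfaces in $\C^n$ containing two exponential curves through each point: they are parametrized by rational functions of $u$, $v$, and $\exp(Q_j/R)$, where $Q_j$ and $R$ have degree at most 1 in $u$ and in $v$. Three such curves through each point force infinitely many. We also find all surfaces in $\R^3$ containing a helix and another helix, a circle, or a line through each point. They form four explicit families. Together with the known results on lines and circles, this settles the problem for all curves of constant curvature and torsion. Real surfaces are only assumed to be $C^1$, and the curves may depend on the point arbitrarily. The main tool is the Ax--Schanuel theorem applied to a large grid of curves.
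\end{abstract}

\section{Introduction and background}

A doubly ruled surface is a plane or a quadric. Much work has gone into replacing the two lines in this theorem by other curves of simple shape (see Table~\ref{tab}). Schicho~\cite{Sch} treated conics. Building on his work, Skopenkov and Krasauskas~\cite{SK} solved the long-standing problem for circles in $\R^3$, and their answer was recently refined in~\cite{FLS}. Morozov~\cite{Mor} treated isotropic circles and drew attention to the same problem in other geometries and dimensions. In all these results both the curves and the surfaces are algebraic.

In the Euclidean plane, lines and circles are exactly the \emph{homogeneous} curves, that is, the orbits of one-parameter groups of motions. In space there is one more homogeneous curve, the helix. Other geometries bring spirals, loxodromes, and the W-curves of Klein and Lie. Most homogeneous curves are transcendental, so the algebraic approach does not apply to them directly.

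In this paper we solve the problem for a class of curves which contains the homogeneous curves of all these geometries in all dimensions (Theorem~\ref{thm:exp}). The answer is a transcendental counterpart of Schicho's parametrization. For helices in $\R^3$ we go further and list all the surfaces (Theorem~\ref{thm:helix}).

\begin{table}[h]
\caption{surfaces containing two prescribed curves through each point.}\label{tab}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Curves & Space & Reference\\
\hline
two conics & $\PP^n$ & \cite{Sch}\\
a line and a circle & $\R^3$ & \cite{NS}\\
two circles & $\R^3$ & \cite{SK,FLS}\\
two circles & higher dimensions & \cite{SK,Kol,Lub}\\
two isotropic circles & $\R^3$ & \cite{Mor}\\
\hline
two exponential curves & $\C^n$ & Theorem~\ref{thm:exp}\\
a helix and a helix, a circle, or a line & $\R^3$ & Theorem~\ref{thm:helix}\\
two catenaries with vertical axes & $\R^3$ & Corollary~\ref{cor:cat}\\
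\hline
\end{tabular}
\end{center}
\end{table}

The closest transcendental result known to us is a 1978 theorem of Ronkin (see \cite[Theorem~3.4]{Alm}): a function which is a quasipolynomial in each variable separately is a sum of polynomials times exponentials of multi-affine functions. There the natural parameters of the curves are the coordinates themselves. In our problem they are unknown functions on the surface, and the main difficulty is to find them. As for helices, it is classical that a helicoid contains infinitely many of them through a general point. Tamura~\cite{Tam} studied constant mean curvature surfaces with two helical geodesics through each point.

The new idea is to apply the theorem of Ax~\cite{Ax} to the $N^2$ intersection points of $N$ curves of one family with $N$ curves of the other. The curves depend on $O(N)$ parameters only, which forces linear relations between the exponents of the two families. The count is in the spirit of the predimension arguments in~\cite{Zil}.

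\textbf{Organization of the paper.} The results are stated in \S\ref{sec:st}. The auxiliary propositions are collected in \S\ref{sec:out} and proved in \S\S\ref{sec:net}--\ref{sec:hodge}. Theorem~\ref{thm:exp} is proved in \S\ref{sec:exp}, and Theorem~\ref{thm:helix} in \S\S\ref{sec:lem}--\ref{sec:helix}. Open problems are given in \S\ref{sec:open}.

\section{Statements}\label{sec:st}

A \emph{surface} in $\R^n$ is a 2-dimensional $C^1$ submanifold. A surface in $\C^n$ is a 2-dimensional complex submanifold. Surfaces need not be closed. A \emph{piece} of a surface is a nonempty open subset. A surface has some property \emph{generically} if each piece contains a smaller piece with this property. A surface \emph{contains $k$ arcs through each point} if each point is an interior point of $k$ pairwise transversal arcs lying in the surface.

A \emph{quasipolynomial} is a finite sum $\sum p_j(t)e^{\lambda_jt}$ with $p_j\in\C[t]$ and $\lambda_j\in\C$. An \emph{exponential arc} in $\C^n$ (in $\R^n$) is an immersed disc (interval) whose coordinates are ratios of quasipolynomials with nonvanishing denominators. As in~\cite{SK,Mor}, we write $\C_{1,1}$ and $\R_{1,1}$ for the sets of complex and real polynomials of degree at most 1 in each of two variables.

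\begin{theorem}\label{thm:exp}
If a surface in $\C^n$ contains two exponential arcs through each point, then generically it has a parametrization
\begin{equation}\label{eq:main}
\Phi(u,v)=\left(\frac{G_1}{G_0},\dots,\frac{G_n}{G_0}\right),\qquad
G_k=\sum_{j=1}^m P_{kj}(u,v)\exp\frac{Q_j(u,v)}{R(u,v)},
\end{equation}
where $P_{kj}\in\C[u,v]$ and $Q_j,R\in\C_{1,1}$. Conversely, wherever $RG_0\ne0$ and \eqref{eq:main} is an immersion, the curves $u=\const$ and $v=\const$ are exponential arcs.

If a surface in $\R^n$ contains two exponential arcs through each point, then generically it is analytic and its complexification has a parametrization~\eqref{eq:main}.
\end{theorem}

\begin{corollary}\label{cor:three}
If a surface in $\C^n$ contains three exponential arcs through each point, then one can take $R=1$ and $Q_j=\alpha_ju+\beta_jv$ in~\eqref{eq:main}. Hence generically the surface contains an exponential arc through each point in each tangent direction.
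\end{corollary}

\begin{remark}
If a linear algebraic group acts algebraically on a variety, then in an affine chart the coordinates of an orbit $\exp(tA)p$ are rational in the entries of $\exp(tA)$. So Theorem~\ref{thm:exp} applies to the homogeneous curves of Euclidean, isotropic, pseudo-Euclidean, hyperbolic, M\"obius, Laguerre, and projective geometry. For an algebraic surface it amounts to rationality, so it does not replace the finer results on conics and circles.
\end{remark}

Write the points of $\R^3$ as $(\zeta,z)$, where $\zeta=x+iy$. A \emph{helix} is a curve of constant nonzero curvature and constant nonzero torsion.

\begin{theorem}\label{thm:helix}
Suppose that a surface in $\R^3$ contains two arcs through each point, the first being an arc of a helix and the second an arc of a helix, a circle, or a line. Then generically, in suitable Cartesian coordinates, it lies in one of the following sets:
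\begin{itemize}
\item[\textup{(T)}] $\{p+q\mid p\in\alpha,\ q\in\beta\}$, where $\alpha$ is a helix and $\beta$ is a helix, a circle, or a line;
\item[\textup{(S)}] the set swept by a helix, a circle, or a line under a one-parameter group of screw motions, or by a helix under the rotations about a line;
\item[\textup{(B)}] the set parametrized by $\bigl(P(e^{iu},e^{iv}),Z(u,v)\bigr)$ or by $\bigl(P(u,e^{iv}),Z(u,v)\bigr)$, where $P\in\C_{1,1}$, $Z\in\R_{1,1}$, and $u,v\in\R$;
\item[\textup{(Q)}] the set
\[
\mathcal Q(x\cos kz+y\sin kz,\ y\cos kz-x\sin kz,\ \cos kz,\ \sin kz)=0,
\]
where $k\ne0$ and $\mathcal Q$ is a real quadratic form of signature $(2,2)$.
\end{itemize}
Conversely, each surface lying in one of these sets generically contains two arcs of helices, circles, or lines through each point.
\end{theorem}

\begin{example}
The surface $2xy\cos z=(x^2-y^2-1)\sin z$ has type (Q) with $k=1/2$. It carries two families of helices, whose top views are the circles through $(\pm1,0)$ and the circles orthogonal to all of them.
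\end{example}

The same method gives an analogue of Morozov's theorem on parabolas \cite[Theorem~1]{Mor} for hanging chains and arches. A \emph{catenary with vertical axis} is a curve $(\zeta,z)=(p+bt,\ c\pm|b|\cosh t)$, where $p,b\in\C$, $b\ne0$, and $c\in\R$.

\begin{corollary}\label{cor:cat}
If a surface in $\R^3$ contains two arcs of catenaries with vertical axes through each point, then generically it is obtained by translating such a catenary along another one or along a line, or by rotating it about a vertical line.
\end{corollary}

\section{Outline of the proofs}\label{sec:out}

The proofs have three steps:
\begin{enumerate}
\item arranging the arcs into two analytic families;
\item showing that the two families share enough exponents;
\item recovering the surface from the shared exponents.
\end{enumerate}

A \emph{class of arcs} is a countable union of families of regular arcs $\gamma_a(t)$, where $a$ runs through a finite-dimensional analytic manifold and $\gamma$ is analytic in $(a,t)$ near $t=0$. The arcs of each kind considered above, with an arbitrary marked point $t=0$, form a class. Primes never denote derivatives.

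\begin{proposition}\label{prp:net}
Suppose that each point of a surface is the marked point of two transversal arcs which lie in the surface and belong to two given classes. Then generically the surface has a regular parametrization
\begin{equation}\label{eq:net}
\Phi(u,v)=\gamma_{a(u)}(t(u,v))=\gamma'_{b(v)}(s(u,v)),
\end{equation}
where $\gamma,\gamma'$ are families from these classes and $a,b,t,s$ are analytic. The arcs in \eqref{eq:net} can be taken arbitrarily close to the two given arcs through some point, with $t,s$ arbitrarily small.
\end{proposition}

We call \eqref{eq:net} a \emph{net}. Regularity implies $t_v\ne0$ and $s_u\ne0$.

Let $\OO$ be the ring of holomorphic germs at $u=v=0$; real analytic functions are complexified. All the fields below are subfields of its fraction field and contain $\C$. Let $\OO_1$ and $\OO_2$ consist of the germs depending only on $u$ and only on $v$ respectively. Their fraction fields $K_1,K_2$ are linearly disjoint over $\C$. Put $K=K_1K_2$. A germ $\theta$ is \emph{split} if $\theta\in\OO_1+\OO_2$, that is, $\theta_{uv}=0$. We write $\td$ for the transcendence degree, over $\C$ by default. A formula such as $\Phi\in E$ refers to all the coordinates of $\Phi$.

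\begin{theorem}[{Ax \cite[Theorem~3]{Ax}}]\label{thm:ax}
Let $\partial_1,\dots,\partial_m$ be derivations of a field of characteristic zero with the common field of constants $C$. Suppose that $y_1,\dots,y_k$ are $\Q$-linearly independent modulo $C$, and that $z_j\ne0$ satisfy $\partial_iz_j=z_j\partial_iy_j$ for all $i,j$. Then
\[
\td_CC(y_1,\dots,y_k,z_1,\dots,z_k)\ge k+\operatorname{rank}(\partial_iy_j).
\]
\end{theorem}

The field $K$ contains both $u$ and $v$, so it is not a field of constants for the partial derivatives. Still, a similar inequality holds over it.

\begin{proposition}\label{prp:ax}
If $\theta_1,\dots,\theta_k\in\OO$ are $\Q$-linearly independent modulo split germs, then $\td_KK(\theta_1,\dots,\theta_k,e^{\theta_1},\dots,e^{\theta_k})\ge k$.
\end{proposition}

For finite-dimensional $\Q$-subspaces $\Lambda_i\subset\OO_i$ put
\begin{gather*}
E_1=K_1(t,e^{\Lambda_1t}),\qquad E_2=K_2(s,e^{\Lambda_2s}),\\
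V=\{\theta\in(\OO_1+\Lambda_1t)\cap(\OO_2+\Lambda_2s)\mid\theta(0,0)=0\}.
\end{gather*}
Here $e^X=\{e^x\mid x\in X\}$. We call $V$ the space of \emph{shared exponents}. For a $\Q$-subspace $W\subset V$ put $F_W=\C(W,e^W)$, so that $F_W\subset E_1\cap E_2$. The \emph{rank} $\rho(W)\in\{0,1,2\}$ is the generic rank of the Jacobian matrix of a basis of $W$.

\begin{proposition}\label{prp:count}
We have $\dim_\Q V<\infty$ and $\td(E_1\cap E_2)\le\dim_\Q V+2$.
\end{proposition}

For a net of exponential arcs we take for $\Lambda_1$ the span of the numbers $\lambda_j=\lambda_j(u)$ occurring in $\gamma_{a(u)}$, and define $\Lambda_2$ likewise. Then $\Phi\in E_1\cap E_2$. Call a subspace $W\subset V$ \emph{sufficient} if $\td F_W(\Phi)\le\dim W+2$. By Proposition~\ref{prp:count}, the space $V$ is sufficient. By Theorem~\ref{thm:ax}, each sufficient $W$ satisfies
\begin{equation}\label{eq:rel}
\td_{F_W}F_W(\Phi)\le2-\rho(W).
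\end{equation}
The last two propositions turn this inequality into a parametrization.

\begin{proposition}\label{prp:str}
Let $\Phi$ be a net of exponential arcs.
\begin{itemize}
\item[\textup{(i)}] If some sufficient subspace has rank at most 1, then a piece of the net has a parametrization \eqref{eq:main} with $R=1$ and linear $Q_j$.
\item[\textup{(ii)}] If $\rho(V)=2$, then $\Phi\in L(e^V)$ for some finitely generated field $L$ such that $V\subset L\subset K_1(t)\cap K_2(s)$ and $\td L=2$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prp:hodge}
Let $L$ be a finitely generated field with $\td L=2$ containing the coordinates of a map $\theta=(\theta_1,\dots,\theta_r)$ of generic rank 2. Suppose that there are $k\ge2$ pairwise transversal foliations of the $(u,v)$-domain such that each general leaf has a parameter in which $\theta$ is affine and the generators of $L$ are rational. Then $L=\C(x,y)$, where either all $\theta_j$ are affine in $x,y$, or $k=2$ and $\theta_j=Q_j(x,y)/R(x,y)$ with $Q_j,R\in\C_{1,1}$.
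\end{proposition}

Theorem~\ref{thm:helix} uses Propositions~\ref{prp:net}--\ref{prp:count} only. Standard facts on algebraic surfaces can be found in~\cite{Bea}.

\section{Proofs}

\subsection{Proof of Proposition~\ref{prp:net}}\label{sec:net}

Pass to a piece which is a graph over a 2-plane, and let $\pi$ be the projection to this plane. For a point $p$ let $a(p),b(p)$ be the parameters of the two arcs. By Baire's theorem there is a nonmeager set $P$ of points for which the families $\gamma,\gamma'$ are the same and both arcs lie in the piece for $|t|<\varepsilon$, with the same $\varepsilon>0$. The parameter space has a countable base. Hence there is $p_0\in P$ such that each neighborhood $U\times U'$ of $(a(p_0),b(p_0))$ contains the parameters of a nonmeager subset of $P$. Take a small neighborhood and replace $P$ by this subset.

By the implicit function theorem, the equation $\pi\gamma_a(t)=\pi\gamma'_b(s)$ has a unique small solution $t(a,b),s(a,b)$, analytic on $U\times U'$. Put
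\[
\delta(a,b)=\gamma_a(t(a,b))-\gamma'_b(s(a,b)).
\]
Since the piece is a graph, $\delta(a(p),b(q))=0$ for all $p,q\in P$. The analytic sets
\[
B=\{b\in U'\mid\delta(a(p),b)=0\ \ \forall p\in P\},\qquad
A=\{a\in U\mid\delta(a,b)=0\ \ \forall b\in B\}
\]
contain $b(P)$ and $a(P)$ respectively, and they are countable unions of analytic manifolds. Shrinking $P$, we may assume that $a(P)\subset A_0$ and $b(P)\subset B_0$ for some manifolds $A_0\subset A$ and $B_0\subset B$.

Consider the map $\Psi(a,b)=\gamma_a(t(a,b))=\gamma'_b(s(a,b))$ on $A_0\times B_0$. Each of its two partial differentials has rank at most 1, and $\Psi(a(p),b(p))=p$ for $p\in P$. The critical values of $\pi\Psi$ form a $\sigma$-compact null set, which is meager. So there is a small open set $\Omega\subset A_0\times B_0$ on which $\pi\Psi$ is a submersion and which contains the parameters of a nonmeager subset of $P$. By the constant rank theorem we may assume that $\Psi(\Omega)$ is an analytic graph. It agrees with our surface over a nonmeager set, hence by continuity over an open set. Take a point of $\Omega$ over this open set. Through its two components draw analytic arcs $a(u)$ in $A_0$ and $b(v)$ in $B_0$ along which the partial differentials do not vanish. Then $\Psi(a(u),b(v))$ is the required net.\qed

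\subsection{Proofs of Propositions~\ref{prp:ax} and~\ref{prp:count}}

\noindent\textbf{Proof of Proposition~\ref{prp:ax}.} Let $d$ be the transcendence degree in question. It is already attained over a subfield generated by finitely many, say $c$, elements of $K_1\cup K_2$. Take independent variables $u_1,\dots,u_N,v_1,\dots,v_N$. The $kN^2$ functions $\theta_l(u_i,v_j)$ and their exponentials generate a field of transcendence degree at most $cN+dN^2$ over $\C$.

These $kN^2$ functions are $\Q$-linearly independent modulo constants. Indeed, if $\sum q_{lij}\theta_l(u_i,v_j)$ is constant, then applying $\partial_{u_i}\partial_{v_j}$ shows that $\sum_lq_{lij}\theta_l$ is split for all $i,j$. So Theorem~\ref{thm:ax} gives $kN^2\le cN+dN^2$. Letting $N\to\infty$ we get $d\ge k$.\qed

\medskip
\noindent\textbf{Proof of Proposition~\ref{prp:count}.} Send an element $\theta=f(u)+\lambda t=g(v)+\mu s$ of $V$ to $(\lambda,\mu)\in\Lambda_1\oplus\Lambda_2$. This identifies $V$ with the space of pairs for which $\lambda t-\mu s$ is split. Put $r=\dim V$ and $l_i=\dim\Lambda_i$. Then $\Lambda_1t+\Lambda_2s$ has dimension $l_1+l_2-r$ modulo split germs. By Proposition~\ref{prp:ax},
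\[
\td_KE_1E_2\ge l_1+l_2-r.
\]

Let $L\subset E_1\cap E_2$ be finitely generated. Choose finitely generated fields $k_i\subset K_i$ such that $L$ lies in both $E_1'=k_1(t,e^{\Lambda_1t})$ and $E_2'=k_2(s,e^{\Lambda_2s})$. We have
\[
\td E_i'\le\td k_i+l_i+1,\qquad \td E_1'E_2'\ge\td k_1+\td k_2+l_1+l_2-r.
\]
Hence $\td L\le\td E_1'+\td E_2'-\td E_1'E_2'\le r+2$.\qed

\subsection{Proof of Proposition~\ref{prp:str}}

\begin{lemma}\label{lem:pure}
For each subspace $W\subset V$, the field $E_i$ is an increasing union of purely transcendental extensions of $K_iF_W$. For each complex abelian variety $J$ we have $J(E_1\cap E_2)=J(\C)$.
\end{lemma}

\begin{proof}
Let $i=1$. If $\lambda_j$ is a basis of $\Lambda_1$, then $t$ and the $e^{\lambda_jt}$ are algebraically independent over $K_1$, by Theorem~\ref{thm:ax} for the derivation $\partial_v$. Let $\Lambda$ be the image of $W$ in $\Lambda_1$. Then $K_1F_W$ equals $K_1$ if $\Lambda=0$, and $K_1(t,e^{\Lambda t})$ otherwise. To get the required extensions, adjoin $t$ and the functions $e^{\lambda t/q!}$, where $\lambda$ runs through a basis of a complement of $\Lambda$ and $q=1,2,\dots$ The case $i=2$ is the same.

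A rational map from a projective space to an abelian variety is constant. So the case $W=0$ gives $J(E_i)=J(K_i)$. It remains to note that $K_1\cap K_2=\C$.
\end{proof}

\noindent\textbf{Proof of (i).} Let $W$ be sufficient and put $F=F_W$.

\emph{Case 1: $\rho(W)=0$.} Then $W=0$, and $\C(\Phi)$ is the function field of a smooth projective surface $S$. This field lies in a purely transcendental extension of $K_1$ but not in $K_1$. Hence $S$ is covered by rational curves, and so it is birationally ruled. Its Albanese map is constant by Lemma~\ref{lem:pure}. Thus $S$ is rational, as required.

\emph{Case 2: $\rho(W)=1$.} Take a nonzero $w\in W$. By symmetry assume that $w_v\not\equiv0$. Each $\theta\in W$ has the form $A(u)w+B(u)$, and $d\theta\wedge dw=0$ shows that $A$ and $B$ are constant. So $W\subset\C w$, and all elements of $F$ are functions of $w$. Since $\Phi$ has rank 2, inequality \eqref{eq:rel} shows that $F(\Phi)$ is the function field of a smooth projective curve $\Gamma$ over $F$.

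The functions $u,w$ are independent, so $K_1$ and $F$ are linearly disjoint over $\C$. By Lemma~\ref{lem:pure}, the inclusion $F(\Phi)\subset E_1$ therefore gives a dominant rational map $U_F\dashrightarrow\Gamma$, where $U$ is an irreducible smooth projective complex variety and the subscript denotes extension of scalars. It follows that $\Gamma$ is geometrically irreducible and has an $F$-point, and that its Jacobian is a quotient of $\operatorname{Alb}(U)_F$. The kernel of this quotient map is the closure of its torsion points, so it is defined over $\C$. Hence the Jacobian is $J_F$ for a complex abelian variety $J$.

If $\Gamma$ has positive genus, then it embeds in $J_F$, and its generic point belongs to $J(F(\Phi))$ but not to $J(F)$. This contradicts Lemma~\ref{lem:pure}. Hence $\Gamma\cong\PP^1_F$, and $\Phi\in\C(y,w,e^W)$ for some function $y$. Since $\Phi$ has rank 2, the functions $y,w$ are local coordinates at a general point. They give the required parametrization.\qed

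\medskip
\noindent\textbf{Proof of (ii).} Put $F=F_V$. Take two elements $\theta_j=f_j+\lambda_jt=g_j+\mu_js$ of $V$ with nonzero Jacobian. Since $\partial_v\theta_j=\lambda_jt_v$ and $\partial_u\theta_j=\mu_js_u$, we have $\lambda_1\mu_2\ne\lambda_2\mu_1$. Solving two linear equations we get $t,s\in K$, and so $V\subset K$. By \eqref{eq:rel}, the map $\Phi$ is algebraic over $F$. Thus Lemma~\ref{lem:pure} gives $\Phi\in K_1F\cap K_2F$.

Put $V_i=V\cap\OO_i$. If $f(u)+g(v)\in V$ and $f(0)=g(0)=0$, then $f,g\in V$ by the definition of $V$. So the split elements of $V$ form the subspace $V_1\oplus V_2$. Let $V_0$ be a complement. By Proposition~\ref{prp:ax}, the exponentials of any basis of $V_0$ are algebraically independent over $K$. We have $K_iF=A_i(e^{V_0})$, where
\[
A_1=K_1(t,e^{V_2})\subset K,\qquad A_2=K_2(s,e^{V_1})\subset K.
\]
A rational function has a unique reduced form once one coefficient is normalized to 1. Hence $\Phi\in(A_1\cap A_2)(e^{V_0})$.

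If $V_1=V_2=0$, then $A_1\cap A_2=K_1(t)\cap K_2(s)$. In this case let $L$ be generated by $V$ and the coefficients of $\Phi$.

Otherwise assume by symmetry that $V_2$ contains some $y\ne0$. Put $k=\C(y,e^{V_2})\subset K_2$, so that $A_1=K_1k$. Take $x\in V$ with $x_u\not\equiv0$ and put $B=k(x,e^{V_1})$. Then $k\subset B\subset A_1$ and $A_2=K_2B$. The fields $K_1k$ and $K_2$ are linearly disjoint over $k$. Hence $K_1k$ and $K_2B$ are linearly disjoint over $B$. Thus $A_1\cap A_2=B\subset F$, and we can take $L=\C(V)$.

In both cases $\td L\ge\rho(V)=2$, while Proposition~\ref{prp:count} with $\Lambda_1=\Lambda_2=0$ gives $\td L\le2$.\qed

\subsection{Proof of Proposition~\ref{prp:hodge}}\label{sec:hodge}

Let $S$ be a smooth projective model of $L$ on which $\nu=(1:\theta_1:\dots:\theta_r)$ is a morphism. Let $H$ be the pullback of a hyperplane, so that $H^2=\deg\nu\cdot\deg\nu(S)\ge1$. Since $\theta$ has rank 2, a piece of the $(u,v)$-domain is identified with a piece of $S$.

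A general leaf of the $i$th foliation lies on a rational curve $C_i\subset S$ which $\nu$ maps birationally onto a line. So $C_i$ is smooth and $H\cdot C_i=1$. Only countably many irreducible curves on $S$ have negative self-intersection. Taking the leaves through a very general point, we get $C_i^2\ge0$ and $C_i\cdot C_j\ge1$ for $i\ne j$. By the Hodge index theorem,
\[
k(k-1)H^2\le(C_1+\dots+C_k)^2H^2\le k^2.
\]
If $H^2=1$, then $\nu$ is birational onto a plane, and we take affine coordinates $x,y$ on it.

Otherwise $k=H^2=2$, $C_1^2=C_2^2=0$, and $C_1\cdot C_2=1$. Each $C_i$ is a fiber of a ruling of $S$. The other curve is a section of this ruling, so the base is $\PP^1$. The two rulings define a birational morphism $(x,y)\colon S\to\PP^1\times\PP^1$. Write $\nu=(R:Q_1:\dots:Q_r)$ with coprime polynomials in $x,y$. Since $\nu$ has degree 1 on general fibers of both rulings, these polynomials belong to $\C_{1,1}$.\qed

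\subsection{Proofs of Theorem~\ref{thm:exp} and Corollary~\ref{cor:three}}\label{sec:exp}

\noindent\textbf{Proof of Theorem~\ref{thm:exp}.} By Proposition~\ref{prp:net} it suffices to consider a net, complexified if it is real. If $\rho(V)\le1$, apply Proposition~\ref{prp:str}(i). Otherwise $\Phi\in L(e^V)$ by Proposition~\ref{prp:str}(ii). Apply Proposition~\ref{prp:hodge} to $L$, a basis of $V$, and the coordinate lines with the parameters $t$ and $s$. We get $L=\C(x,y)$, and all elements of $V$ have the form $Q(x,y)/R(x,y)$ with $Q,R\in\C_{1,1}$ and the same $R$. Clearing denominators gives \eqref{eq:main} in the coordinates $x,y$.

Conversely, fix $u$ in \eqref{eq:main}. Put $t=v$ if $R$ is now constant, and $t=1/R$ otherwise. Then $v$ is rational in $t$, and all $Q_j/R$ are affine in $t$. So the curve is exponential. The same holds for fixed $v$.\qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:three}.} Take a net. At each of its points one of the three given arcs is transversal to both coordinate lines. Apply Proposition~\ref{prp:net} to these arcs and the lines $u=\const$. On a smaller piece we obtain three pairwise transversal foliations. Let $V$ and $V'$ be the spaces of shared exponents for the pairs of foliations $(1,2)$ and $(1,3)$, with the same origin. Put $W=V\cap V'$.

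Write $X=V+V'$. By Theorem~\ref{thm:ax}, $\td\C(X,e^X)\ge\dim X+\rho(X)$. Adjoining $\Phi$ raises the transcendence degree by at least $2-\rho(X)$. Since $F_W(\Phi)$ lies in both $F_V(\Phi)$ and $F_{V'}(\Phi)$, we get
\[
\td F_W(\Phi)\le(\dim V+2)+(\dim V'+2)-(\dim X+2)=\dim W+2.
\]
So $W$ is sufficient. If $\rho(W)\le1$, apply Proposition~\ref{prp:str}(i).

Otherwise $\Phi\in L(e^V)\cap L'(e^{V'})$, with $L,L'$ given by Proposition~\ref{prp:str}(ii). Both $L$ and $L'$ are finite over $\C(W)$. So $\td LL'=2$, and by Theorem~\ref{thm:ax} the exponentials of a basis of $X$ are algebraically independent over $LL'$. Uniqueness of the reduced form gives $\Phi\in(L\cap L')(e^W)$. It remains to apply Proposition~\ref{prp:hodge} to $L\cap L'$ and a basis of $W$, with $k=3$.

In the resulting parametrization the image of every line of the $(u,v)$-plane is an exponential arc.\qed

\subsection{Lemmas on helices}\label{sec:lem}

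A uniformly parametrized helix, circle, or line has the form
\begin{equation}\label{eq:helix}
c+bt+ae^{it}+\bar ae^{-it},\qquad b,c\in\R^3,\quad a\in\C^3,\quad a\cdot a=a\cdot b=0,
\end{equation}
where the dot product is bilinear. It is a helix if $a\ne0$ and $b\ne0$. In this case it equals $M(\cos t,\sin t,t)$ for an invertible affine map $M$, and each of its arcs is Zariski dense in a circular cylinder.

In a net we may \emph{shift} $t$ by a function of $u$, shift $s$ by a function of $v$, and reparametrize $u$ and $v$ separately.

\begin{lemma}\label{lem:cases}
Consider a real net with $\Lambda_1=\Lambda_2=\Q\lambda$, where $\lambda\ne0$ is a constant. Suppose that $\td_{K_i}K_i(\Phi)=2$ for $i=1,2$, and that the net does not lie on an algebraic surface. Then after shifts and reparametrizations either $t=v$ and $s=u$, or $t=mw$ and $s=nw$, where $m,n$ are coprime nonzero integers and $w$ is not split.
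\end{lemma}

\begin{proof}
By Proposition~\ref{prp:count} we have $V\ne0$. If $\dim V=2$, then $t$ and $s$ are split, which is the first case. If $\dim V=1$, then $nt-ms$ is split for a coprime pair $(m,n)$, unique up to sign. If $m=0$, then $F_V\subset K_2$, and \eqref{eq:rel} contradicts $\td_{K_2}K_2(\Phi)=2$. So $m\ne0$, and likewise $n\ne0$. After shifts $nt=ms$, which is the second case.
\end{proof}

\begin{lemma}\label{lem:tensor}
Suppose that a net has the form
\begin{equation}\label{eq:tensor}
\begin{aligned}
\Phi&=c(u)+b(u)v+a(u)e^{iv}+\bar a(u)e^{-iv}\\
&=c'(v)+b'(v)u+a'(v)e^{iu}+\bar a'(v)e^{-iu},
\end{aligned}
\end{equation}
where both triples satisfy \eqref{eq:helix} and $a,b\ne0$. Then it has type \textup{(T)}, \textup{(S)}, or \textup{(B)}.
\end{lemma}

\begin{proof}
The map $\Phi$ is a linear combination of the products of $1,u,e^{\pm iu}$ with $1,v,e^{\pm iv}$. For a function $f$ of one variable let $[f]_1$ be the coefficient of this variable and $[f]_+$ the coefficient of $e^{iu}$ or $e^{iv}$. Then
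\[
[a]_1=[b']_+,\qquad [b]_+=[a']_1,\qquad [b]_1=[b']_1.
\]
Say that $a$ \emph{turns} if the complex line spanned by $a(u)$ is not constant.

If $a$ turns, then $[a]_1=[b]_1=0$. Indeed, comparing the powers of $u$ in $a\cdot a=0$ shows that $[a]_1$ is isotropic and orthogonal to $a(u)$. Orthogonal isotropic vectors in $\C^3$ are parallel, so $[a]_1=0$. Now $a\cdot b=0$ gives $a\cdot[b]_1=0$. A nonzero real vector is orthogonal to only two isotropic lines, so $[b]_1=0$.

Thus if $a$ turns, then $b'$ is constant. Likewise, if $a'$ turns, then $b$ is a nonzero constant, and so $a$ does not turn. If $a'\equiv0$, then $a$ is affine in $u$ and again does not turn.

\emph{Case 1: neither $a$ nor $a'$ turns.} Direct the $z$-axis along $b$. Up to the sign of $v$, for fixed $u$ the coordinate $\zeta$ is affine in $e^{iv}$ and $z$ is affine in $v$. If $a'$ is zero or horizontal, we get type (B), up to the sign of $u$. Otherwise no nonzero vector is parallel both to one of $a,\bar a,b$ and to one of $a',\bar a',b'$. So all the terms of $\Phi$ involving both variables vanish, and we get type (T).

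\emph{Case 2: one of them turns.} We shall not use $b\ne0$, so assume that $a$ turns. Then $a'$ is nonzero and does not turn. In suitable coordinates
\[
\Phi=c'(v)+hue_3+R_uX(v),
\]
where $h$ is constant, $e_3$ is the vertical unit vector, $X$ is horizontal, and $R_u$ is the rotation about the $z$-axis through the angle $u$. Let $p,q$ be the horizontal parts of $[c']_+,[c']_1$, and put $X_+=[X]_+$. Then for some constants $\kappa,\kappa'$
\[
a=p+\kappa e_3+R_uX_+,\qquad b=q+\kappa'e_3+R_u[X]_1.
\]
Here $X_+\ne0$ because $a$ turns. The nonconstant terms of $a\cdot a=0$ give $p\cdot R_uX_+\equiv0$. If $p\ne0$, then $X_+$ is an eigenvector of all $R_u$, hence isotropic. It follows that $p$ is parallel to $X_+$ and $\kappa=0$, so that $a$ does not turn. Thus $p=0$. Now $a\cdot b=0$ gives $q\cdot R_uX_+\equiv0$, and $q=0$ because $q$ is real. So the horizontal part of $c'$ is constant. Making it zero we get $\Phi(u,v)=R_u\Phi(0,v)+hue_3$, which is type (S).
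\end{proof}

\begin{lemma}\label{lem:mirror}
Let two helices be given by triples $(a,b,c)$ and $(a',b',c')$. Suppose that $\delta=b-b'\ne0$ and that $a-a'$ and $c-c'$ are multiples of $\delta$. Then either the helices lie on one circular cylinder, or a reflection in a plane takes one to the other preserving the parameter.
\end{lemma}

\begin{proof}
Write $a'=a-\kappa\delta$. If $\kappa=0$, then $\delta$ is parallel to both axes, and the cylinders coincide. Otherwise the equations $a'\cdot a'=a'\cdot b'=0$ give $2a\cdot\delta=\kappa|\delta|^2$ and $2b\cdot\delta=|\delta|^2$. So the linear reflection along $\delta$ takes $a,b$ to $a',b'$. A parallel mirror can be chosen so that $c$ goes to $c'$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Suppose that all coordinate lines $X_u,Y_v$ of a net are parametrized helices, and that $Y_v=S_{uv}X_u$ for some reflections $S_{uv}$ in planes. Then the net has type \textup{(T)} or \textup{(S)}.
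\end{lemma}

\begin{proof}
A helix spans $\R^3$ affinely, so $S_{uv}S_{u0}=S_{0v}S_{00}$. Fix $v$ such that $Y_v\ne Y_0$. The right side is a nontrivial rotation or translation independent of $u$. Hence the mirrors of all $S_{u0}$ contain one line or are parallel. So $X_u=S_{u0}S_{00}X_0$ is obtained from $X_0$ by a rotation about a fixed line or by a translation in a fixed direction.
\end{proof}

By Ptolemy's theorem, the squared distances $d_{ij}$ between four points of a circle or a line satisfy
\begin{equation}\label{eq:pt}
(d_{12}d_{34}+d_{13}d_{24}-d_{14}d_{23})^2=4d_{12}d_{34}d_{13}d_{24}.
\end{equation}

\begin{lemma}\label{lem:pt}
Let $D_{uu'}=D_{u'u}\in\R[\sigma]$ be nonnegative polynomials of degree at most 2 depending analytically on $u,u'$. Suppose that $d_{ij}=D_{u_iu_j}$ satisfy \eqref{eq:pt} for all $u_1,\dots,u_4$. Then either all $D_{uu'}$ have zero discriminant, or all of them are proportional.
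\end{lemma}

\begin{proof}
If the discriminant is not identically zero, then for general $u_i$ all $d_{ij}$ are irreducible quadratics. By \eqref{eq:pt}, the polynomial $d_{12}$ is proportional to $d_{34}$, $d_{13}$, or $d_{24}$. By analyticity one of these three relations holds identically. So up to a factor $D_{uu'}$ is independent of one subscript, and by symmetry of both.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:helix}}\label{sec:helix}

By Proposition~\ref{prp:net} it suffices to consider a net whose curves $u=\const$ are helices \eqref{eq:helix}, and whose curves $v=\const$ are all helices, all circles, or all lines. If the net lies on an algebraic surface, then it lies on a circular cylinder, which has type (T). We exclude this case from now on. When convenient, we move the origin to a nearby general point.

\medskip
\emph{Case 1: the curves $v=\const$ are circles or lines.} Parametrize them rationally, so that $\Lambda_1=\Q i$ and $\Lambda_2=0$. By Proposition~\ref{prp:count} we have $V\ne0$. So $t$ is split, and we may assume that
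\[
\Phi(u,v)=M_u(\cos v,\sin v,v).
\]
Identity \eqref{eq:pt} for the four points $M_{u_i}q$ is polynomial in $q$ and holds on an arc of the helix $(\cos v,\sin v,v)$. Hence it holds on the whole cylinder $x^2+y^2=1$. Write $\Delta f=f(u)-f(u')$.

It is enough to show that either the net lies on a helicoid, which has type (S), or
\begin{equation}\label{eq:sim}
|\Phi(u,v)-\Phi(u',v)|^2=\varphi(v)\,d(u,u')
\end{equation}
for some functions $\varphi,d$. Indeed, \eqref{eq:sim} means that the curves $v=\const$ are related by similarities preserving $u$. Choose $u$ to be the angle (for a line, the length) on one of them. Then \eqref{eq:tensor} holds, and Lemma~\ref{lem:tensor} applies.

\emph{Subcase 1.1: $b(u)$ is not constant.} For each $\theta$ apply Lemma~\ref{lem:pt} along the ruling $q=(\cos\theta,\sin\theta,\sigma)$, that is, to
\[
D_{uu'}=|\Delta c+\Delta a\,e^{i\theta}+\Delta\bar a\,e^{-i\theta}+\sigma\Delta b|^2.
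\]
Suppose that the discriminants vanish for all $\theta$. Then $\Delta a\times\Delta b=\Delta c\times\Delta b=0$, so Lemma~\ref{lem:mirror} applies to two general helices of the family. They are not mirror images because $\det M_u$ has constant sign. So they lie on one cylinder, which was excluded. Hence for general $\theta$ the ratio $D_{uu'}/|\Delta b|^2$ does not depend on $u,u'$. Taking $\theta=\sigma=v$ gives \eqref{eq:sim}.

\emph{Subcase 1.2: $b(u)$ is constant.} In suitable coordinates $\zeta=\zeta_1(u)+\alpha(u)e^{iv}$ and $z=z_1(u)+hv$. Put $\sigma=\tan(v/2)$ and apply Lemma~\ref{lem:pt} to
\[
D_{uu'}=(1+\sigma^2)\bigl(|\Delta\zeta_1+\Delta\alpha\,e^{iv}|^2+(\Delta z_1)^2\bigr).
\]
If these polynomials are proportional, we get \eqref{eq:sim}. Otherwise the second factor always vanishes for some real $v$. Then $z_1$ is constant and $|\Delta\zeta_1|=|\Delta\alpha|$. So the map $\alpha(u)\mapsto\zeta_1(u)$ extends to an isometry of the plane. After a translation, $\zeta_1=\varepsilon\alpha$ or $\zeta_1=\varepsilon\bar\alpha$ for a constant $\varepsilon$ with $|\varepsilon|=1$. The first formula gives \eqref{eq:sim}. The second one shows that $\zeta$ is a real multiple of $\sqrt\varepsilon\,e^{iv/2}$, and the net lies on a helicoid.

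\medskip
\emph{Case 2: the curves $v=\const$ are helices.} Here $K_1(\Phi)=K_1(t,e^{it})$ and $K_2(\Phi)=K_2(s,e^{is})$, so Lemma~\ref{lem:cases} applies. If $t=v$ and $s=u$, use Lemma~\ref{lem:tensor}. Otherwise $t=mw$ and $s=nw$, where $w$ is not split. Changing the signs of $t$ and $s$, we may assume that $m,n>0$. With $\Theta=e^{iw}$ and $\delta=mb-nb'$ we have
\begin{equation}\label{eq:two}
c-c'+\delta w+a\Theta^m+\bar a\Theta^{-m}-a'\Theta^n-\bar a'\Theta^{-n}=0.
\end{equation}
By Proposition~\ref{prp:ax}, at least one of $\Theta,w$ is transcendental over $K$.

First suppose that $\Theta$ is transcendental. If $\delta\equiv0$, then \eqref{eq:two} shows that the two helices through a point coincide, which is impossible. So $\delta\not\equiv0$. Take the cross product of \eqref{eq:two} with $\delta$ and compare the powers of $\Theta$. If $m\ne n$, we get $a\times\delta=0$, which is impossible for a nonzero isotropic $a$ and a nonzero real $\delta$. So $m=n=1$, and $a-a'$ and $c-c'$ are multiples of $\delta$. Now Lemmas~\ref{lem:mirror} and~\ref{lem:pencil} finish the proof.

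Now suppose that $\Theta$ is algebraic over $K$. Then $w$ is not, so $\delta\equiv0$. Thus $mb(u)=nb'(v)$ is a constant vector $he_3$. In suitable coordinates
\begin{equation}\label{eq:top}
z=hw,\qquad\zeta=\zeta_1(u)+\alpha_1(u)\Theta^m=\zeta_2(v)+\alpha_2(v)\Theta^n,
\end{equation}
where $m,n$ may now have either sign. Interchanging the families and changing the sign of $w$, we may assume that $m\ge|n|$.

\emph{Subcase 2.1: $m=n=1$.} Put $k=1/(2h)$. Send a point $(\zeta,z)$ to the real line spanned by
\begin{equation}\label{eq:bg}
(e^{-ikz}\zeta,\ e^{ikz})\in\C^2=\R^4.
\end{equation}
This local diffeomorphism $\R^3\to\R\PP^3$ is a form of the Blaschke--Gr\"unwald kinematic map (see~\cite{PW}). It takes the helix $u=\const$ to the curve $(\zeta_1e^{-iw/2}+\alpha_1e^{iw/2},e^{iw/2})$, which is a projective line. The same holds for $v=\const$. So the image of the net is doubly ruled, and it lies in a ruled quadric or in a plane. A quadric gives type (Q). A plane gives an equation $\operatorname{Re}\bigl(e^{-ikz}(A\zeta+B)\bigr)=0$, where $A\ne0$ because $z$ is not constant. This is a helicoid.

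\emph{Subcase 2.2: $m\ne n$.} The ring $\mathcal A=K_1\otimes_\C K_2$ has the fraction field $K$. It is a directed union of the coordinate rings of products of two smooth irreducible affine varieties, so it is integrally closed. By Rosenlicht's theorem~\cite{Ros}, an invertible regular function on such a product is a product of functions on the factors. So each unit of $\mathcal A$ has the form $f(u)g(v)$.

Since $m>\max(n,0)$, equation \eqref{eq:top} and its complex conjugate show that $\Theta$ and $\Theta^{-1}$ are integral over $\mathcal A$. Hence the norm of $\Theta$ over $K$ has the form $f(u)g(v)$. In particular $\Theta\notin K$, because $w$ is not split.

As $m,n$ are coprime, $K(\Theta)=K(x,y)$. The point $(x,y)$ lies on the two circles $|\zeta-\zeta_j|^2=|\alpha_j|^2$. They are defined over $K$, and they are distinct because cylinders were excluded. So $K(\Theta)$ is quadratic over $K$, and the conjugate of $(x,y)$ is its mirror image in the line of centers. Therefore the conjugate of $\Theta$ is $e^{iw'}$ with $w'$ real, and it satisfies the last equality in \eqref{eq:top} as well.

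By the form of the norm, $\sigma=(w+w')/2$ is split. Hence $\tau=(w-w')/2$ is not. Subtracting and adding the equalities for $w$ and $w'$, we obtain
\begin{equation}\label{eq:sin}
\alpha_1e^{im\sigma}\sin m\tau=\alpha_2e^{in\sigma}\sin n\tau,\qquad
\zeta_1-\zeta_2=\alpha_1e^{im\sigma}\,\frac{\sin(m-n)\tau}{\sin n\tau}.
\end{equation}

If $(m,n)=(1,-1)$, then $|\alpha_1|=|\alpha_2|$. The reflection in the vertical plane through the two common points of the circles interchanges the circles, reverses their orientation, and fixes $\Phi(u,v)$. So it interchanges the two helices preserving the parameter $w$, and Lemma~\ref{lem:pencil} applies.

It remains to consider $m>|n|$. If $\zeta_1$ or $\zeta_2$ is constant, then one family consists of coaxial helices of the same pitch, and the net has type (S). Suppose that neither is constant. We derive a contradiction.

Put $r_j=|\alpha_j|$ and $\xi=r_2/r_1$. By \eqref{eq:sin}, $\xi=\pm\sin m\tau/\sin n\tau$, so locally $\tau$ is a function of $\xi$. Since $\tau$ is not split, neither $r_1$ nor $r_2$ is constant, and we use them as coordinates in place of $u,v$. Since $\sigma$ is split, the second equality in \eqref{eq:sin} becomes
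\begin{equation}\label{eq:rank}
\zeta_1(r_1)-\zeta_2(r_2)=\varepsilon_1(r_1)\varepsilon_2(r_2)\,r_1\psi(r_2/r_1),\qquad|\varepsilon_1|=|\varepsilon_2|=1,
\end{equation}
where $\psi(\xi)=\sin((m-n)\tau)/\sin n\tau$ is an algebraic function of $\xi$.

By \eqref{eq:rank}, the functions $r_2\mapsto\psi(r_2/r_1)$ span a space of dimension at most 2. Differentiating twice in $\log r_1$, we see that $\psi$ satisfies a nontrivial linear equation of order at most 2 with constant coefficients in the variable $\log\xi$. Being algebraic, it has the form $\psi=k_1\xi^p+k_2\xi^q$ with rational $p\ne q$. The left side of \eqref{eq:rank} is not a product $f(r_1)g(r_2)$, so $k_1k_2\ne0$.

Fixing $r_2$ in \eqref{eq:rank} in all possible ways, we see that $1$ and $\zeta_1$ span the same space as $\varepsilon_1r_1^{1-p}$ and $\varepsilon_1r_1^{1-q}$. So $|Ar_1^{1-p}+Br_1^{1-q}|\equiv1$ for some constants $A,B$, which forces $1\in\{p,q\}$. The same argument in the other variable gives $0\in\{p,q\}$. Thus $\psi$ is affine, and $\sin((m-n)\tau)$ is a linear combination of $\sin m\tau$ and $\sin n\tau$ with two nonzero coefficients. This is impossible because $m\ne|n|$.

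\medskip
For the converse, in types (T), (S), (B) take the coordinate lines of the evident parametrizations. In type (Q) take the preimages of the rulings of the quadric $\mathcal Q=0$. Under \eqref{eq:bg}, the preimage of a projective line is locally a horizontal line or a curve $\zeta=\zeta_1+\alpha e^{2ikz}$, that is, a helix or a vertical line.\qed

\subsection{Proof of Corollary~\ref{cor:cat}}

Take a net of catenaries. If it lies on an algebraic surface, then it lies in a vertical plane, which is swept by translating a catenary along a vertical line. Otherwise apply Lemma~\ref{lem:cases} with $\lambda=1$. After a shift of $t$ the first family has the form
\[
\zeta=p(u)+b(u)t,\qquad z=c(u)+A_+(u)e^t+A_-(u)e^{-t},\qquad 4A_+A_-=|b|^2.
\]

Let $t=v$ and $s=u$. Then $p,b$ are affine in $u$, while $c,A_\pm$ are combinations of $1,e^{\pm u}$. The last equality shows that $b$ is constant and $A_\pm=k_\pm e^{\pm ju}$ with $j\in\{0,\pm1\}$. If $j=0$, then $\Phi_{uv}=0$, and one catenary is translated along another. If $j\ne0$, then $c$ is constant, because by symmetry the coefficients of $e^{\pm u}$ in $z$ are monomials in $e^{\pm v}$. So the curves $v+ju=\const$ are parallel lines.

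Let $t=mw$ and $s=nw$. The top views of the two catenaries are distinct lines, so $w\in K$. By Proposition~\ref{prp:ax}, $e^w$ is transcendental over $K$. Comparing the two formulas for $z$ we get $|m|=|n|=1$ and see that $c,A_\pm$ are constant. So $z$ is a function of $w$, and $(\zeta,w)$ is a doubly ruled surface all of whose rulings have the same slope. It is a plane or a hyperboloid of revolution with vertical axis. Accordingly, the net is obtained by translating a catenary along a line or by rotating it about a vertical line.\qed

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:exp} gives a parametrization in every classical geometry, but an explicit list such as Theorem~\ref{thm:helix} needs further work in each of them.

\begin{problem}
List the surfaces containing two homogeneous curves through each point in spherical, hyperbolic, and M\"obius 3-space.
\end{problem}

Elastic curves are parametrized by elliptic functions and their integrals, and the elliptic modulus may vary along a family. Our count does not cover this situation.

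\begin{problem}
Extend Theorem~\ref{thm:exp} to one-parameter subgroups of arbitrary commutative algebraic groups depending on the point. Find all surfaces in $\R^3$ containing two elastic curves through each point.
\end{problem}

\end{document}
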